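\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\R^n_{\ge 0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{On the universal rigidity of lagrangian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ramos and Sepe found four families of pairs $A,A'\subset\R^n$ for which the lagrangian product of a cube with $A$ embeds symplectically into that with $A'$ only if $A\subset A'$. We prove this for an arbitrary balanced region $A'$ whenever $A$ is a union of Minkowski sums of a cube and a cross-polytope. For $n=2$ this covers every convex symmetric $A$. For $n\ge 3$ the statement fails for every strictly convex symmetric $A$. Among convex regions, our class consists exactly of those that are rigid together with their inner parallel bodies with respect to the cube. The main tool is that the Gutt--Hutchings inequalities for toric domains survive a translation of the moment images along the diagonal.
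\end{abstract}

\section{Introduction}

Gromov's non-squeezing theorem \cite{gromov} says that a ball embeds symplectically into a cylinder only if it already fits inside it. Ramos and Sepe \cite{rs} proved statements of the same form, in all dimensions, for certain lagrangian products with a cube. They identified these products with toric domains and then applied two capacities, the Gromov width and the cube capacity of Gutt and Hutchings \cite{gh}. Their hypotheses describe situations in which these two numbers detect inclusion.

This paper asks how far the hypotheses can be removed. We construct a family of obstructions that interpolates between the two capacities (see Theorem \ref{thm:shift}). It yields rigidity for an infinite-dimensional family of sources, with no convexity, concavity or symmetry assumption on the target (see Theorem \ref{thm:main}). We also construct embeddings that mark the limits of this rigidity (see Theorems \ref{thm:char} and \ref{thm:flex}).

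\subsection{Lagrangian products}

Throughout, $n\ge2$. The {\em lagrangian product} $B\times_L A$ of open sets $B,A\subset\R^n$ is the set $\{(x,y)\mid x\in B,\ y\in A\}$ with the form $\sum dx_i\wedge dy_i$. We write $\hookrightarrow$ for the existence of a symplectic embedding and $B^n_p$ for the open unit ball of $\|\cdot\|_p$. The standard basis is $e_1,\dots,e_n$. We set $\one=(1,\dots,1)$, $\one_I=\sum_{i\in I}e_i$ and $r_+=\max\{r,0\}$. Inequalities between vectors are meant coordinatewise.

As in \cite{rs}, a non-empty bounded open set $A\subset\R^n$ is a {\em balanced region} if it contains the box $\prod_i[-|x_i|,|x_i|]$ whenever it contains $x$. It is a {\em symmetric region} if it is also invariant under permutations of the coordinates. A balanced region is {\em concave} if $\Rp\smallsetminus A$ is convex.

\begin{definition}
A pair $(A,A')$ of balanced regions is {\em rigid} if
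\[B^n_\infty\times_L A\hookrightarrow B^n_\infty\times_L A'\iff A\subset A'.\]
The region $A$ is {\em universally rigid} if $(A,A')$ is rigid for every balanced region $A'$.
\end{definition}

The main result of Ramos and Sepe \cite[Theorem 4]{rs} is that $(A,A')$ is rigid in four cases:
\begin{itemize}[leftmargin=*,nosep]
\item $A\in\{B^n_1,B^n_\infty\}$ and $A'$ is convex or concave;
\item $A$ is convex symmetric and $A'\in\{B^n_1,B^n_\infty\}$;
\item $A$ is convex symmetric and $A'$ is concave symmetric;
\item $A=B^n_p$ and $A'=rB^n_q$, with $p,q\in[1,\infty]$ and $r>0$.
\end{itemize}
In each case $A$ is convex and symmetric, so the natural common generalization is that {\em every convex symmetric region is universally rigid}. We show that this is true for $n=2$ and false for every $n\ge3$. The substitute that holds in all dimensions involves the following sets.

\begin{definition}
For $s,t\ge0$, the {\em bevelled cube} $D_{s,t}$ is
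\[D_{s,t}=s\overline{B^n_1}+t\overline{B^n_\infty}=\Big\{x\in\R^n\ \Big|\ \sum_i(|x_i|-t)_+\le s\Big\}.\]
Equivalently, it is the convex hull of the signed permutations of $(s+t,t,\dots,t)$. A {\em two-block region} is a set of the form
\[\Big\{x\in\R^n\ \Big|\ \Big(\sum_{i\in I}|x_i|,\sum_{i\notin I}|x_i|\Big)\in B\Big\},\]
where $\emptyset\ne I\subsetneq\{1,\dots,n\}$ and $B\subset\R^2$ is any balanced region.
\end{definition}

Our main result is the following.

\begin{thm}\label{thm:main}
A pair $(A,A')$ of balanced regions in $\R^n$ is rigid in each of these cases:
\begin{enumerate}[label=(\roman*)]
\item $A$ is a union of bevelled cubes and $A'$ is arbitrary;
\item $A$ is convex symmetric and $A'$ is an intersection of two-block regions;
\item $n=2$, $A$ is convex symmetric and $A'$ is arbitrary.
\end{enumerate}
\end{thm}

Case (i) implies the whole theorem of Ramos and Sepe. Their first case is immediate. In the other three, if $A\not\subset A'$ then $A\smallsetminus A'$ meets a coordinate axis or the diagonal, and (i) applies to a multiple of $B^n_1$ or $B^n_\infty$ contained in $A$.

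Case (i) has a converse. For $t\ge0$, let $A^t=\{x\mid x+[-t,t]^n\subset A\}$ be the inner parallel body of $A$. A {\em diamond} is a region $\{x\mid\sum w_i|x_i|<c\}$ with $c>0$ and all $w_i>0$.

\begin{thm}\label{thm:char}
For a convex balanced region $A\subset\R^n$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $A$ is a union of bevelled cubes;
\item every non-empty $A^t$, $t\ge0$, is universally rigid;
\item $(A^t,A')$ is rigid for every non-empty $A^t$, $t\ge 0$, and every diamond $A'$.
\end{enumerate}
\end{thm}

For many regions, rigidity already fails at $t=0$.

\begin{thm}\label{thm:flex}
Let $n\ge3$ and let $A\subset\R^n$ be a convex symmetric region.
\begin{enumerate}[label=(\alph*)]
\item If $A$ is strictly convex, then $(A,A')$ is not rigid for some convex symmetric region $A'$.
\item Suppose that $\partial A$ is $C^1$, or that $\overline A$ is the convex hull of the signed permutations of one point and is not a bevelled cube. Then $(A,A')$ is not rigid for some diamond $A'$.
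\end{enumerate}
\end{thm}

Permutations of the coordinates induce symplectomorphisms, so universally rigid regions are symmetric. Hence a convex balanced region in $\R^2$ is universally rigid if and only if it is symmetric. For $n\ge3$, the ball $B^n_p$ is universally rigid if and only if $p\in\{1,\infty\}$. One question is left open: we do not know whether, for $n\ge3$, the single value $t=0$ suffices in Theorem \ref{thm:char}(b) for every convex $A$.

\begin{rmk}
For $A\in\{B^n_1,B^n_\infty\}$, case (i) of Theorem \ref{thm:main} is known. It amounts to the computation of the Gromov width and the cube capacity of monotone toric domains (cf. \cite{gh,ghr,cgh,gpr}). For $n=2$ and convex $A'$, problems of this kind are accessible to the criterion of Hutchings \cite{hut}, and we claim no novelty for that special case. Miranda, Salom\~ao and Trejos \cite{mst} extended this criterion to concave four-dimensional targets and used it to recover the case of the cube.

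The closest work in method is that of Deutsch \cite{deutsch}, who obtains obstructions between convex toric domains from torsion in equivariant homology. His main example is the sharp bound $\lambda\ge16/15$, which he also proves after stabilization, for embedding the toric domain of $\{x_1\le1,\ 6x_1+5x_2\le7\}$ into the ellipsoid $E(\lambda,3\lambda)$. This moment image contains the non-negative part of $D_{4/5,1/5}$, so the four-dimensional bound is an instance of Theorem \ref{thm:main}. Related sheaf-theoretic computations appear in \cite{zhang,lz}.
\end{rmk}

\subsection{Toric domains}

Let $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$ for $z\in\C^n$, and let $X_\Omega=\mu^{-1}(\Omega)$. For $A\subset\R^n$ put $|A|=A\cap\Rp$. We call $\Omega$ {\em monotone} if $\Omega=|A|$ for a balanced region $A$. Such a set is bounded and open in $\Rp$, and $0\le x\le y\in\Omega$ implies $x\in\Omega$.

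\begin{thm}[{Ramos and Sepe, \cite[Theorem 7]{rs}}]\label{thm:rs}
For every balanced region $A\subset\R^n$, the product $B^n_\infty\times_LA$ is symplectomorphic to $X_{4|A|}$.
\end{thm}

After rescaling, $B^n_\infty\times_LA\hookrightarrow B^n_\infty\times_LA'$ is therefore equivalent to $X_{|A|}\hookrightarrow X_{|A'|}$. We use this without further comment. Diamonds correspond to ellipsoids.

\subsection{Shifted capacities}

For non-empty compact sets $K,Q\subset\Rp$, set
\[h_K(v)=\max_{x\in K}\ip vx,\qquad g_Q(w)=\min_{x\in Q}\ip wx.\]
Both functions are positively homogeneous and non-decreasing in each variable. The first is convex and the second is concave. All our obstructions come from the next result.

\begin{thm}\label{thm:shift}
Let $\Omega,\Omega'\subset\Rp$ be monotone, with $X_\Omega\hookrightarrow X_{\Omega'}$. Let $t\ge0$, and let $K,Q\subset\Rp$ be non-empty compact convex sets such that
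\[K+t\one\subset\Omega\qquad\text{and}\qquad(Q+t\one)\cap\Omega'=\emptyset.\]
Then, for every integer $k\ge1$,
\begin{equation}\label{eq:shift}
\min\big\{h_K(v)\mid v\in\Z^n_{\ge0},\ \|v\|_1=k\big\}\le\max\big\{g_Q(w)\mid w\in\Z^n_{>0},\ \|w\|_1=k+n-1\big\}.
\end{equation}
\end{thm}

The two sides of \eqref{eq:shift} are the formulae of \cite[Theorems 1.6 and 1.14]{gh} for the $k$-th Gutt--Hutchings capacity of a convex and of a concave toric domain. The case $t=0$ is thus due to Gutt and Hutchings. What is new is that the inequalities persist when both moment images are translated by $-t\one$ and cut off by $\Rp$, although no embedding between the translated domains is assumed.

\begin{example}
Let $A$ be the interior of $D_{1,1}$. Suppose that $X_{|A|}\hookrightarrow X_{\Omega'}$ and that $q=r(2,1,\dots,1)\notin\Omega'$. With $t=0$ and $Q=\{q\}$, the inequalities \eqref{eq:shift} give $k+\lceil k/n\rceil\le r(2k+n-1)$. Taken over all $k$, these only say that $r\ge\frac{n+1}{2n}$. Theorem \ref{thm:main} gives the sharp bound $r\ge1$.
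\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:shift}]
An inclusion gives an embedding. Conversely, put $\Omega=|A|$ and $\Omega'=|A'|$, and suppose that $X_\Omega\hookrightarrow X_{\Omega'}$ while there is a point $x\in\Omega\smallsetminus\Omega'$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Choose $s,t$ with $x\in D_{s,t}\subset A$. Since $A$ is open, $D_{s',t}\subset A$ for some $s'>s$. Let $K$ be the convex hull of $s'e_1,\dots,s'e_n$, and let $Q=\{q\}$ with $q_i=(x_i-t)_+$. Then $K+t\one\subset\Omega$. Also $q+t\one\notin\Omega'$, because $q+t\one\ge x$. For $k=1$, inequality \eqref{eq:shift} gives $s'\le\|q\|_1\le s$, a contradiction.

\item Enlarging $A'$, we may assume that it is a single two-block region omitting $x$, with blocks $I$ and $I^c$. Averaging $x$ over the permutations that preserve the blocks keeps it in $\Omega\smallsetminus\Omega'$. After exchanging $I$ and $I^c$ if necessary, we then have $x=s\one_I+t\one$ with $s,t\ge0$. Choose $s'>s$ with $s'\one_I+t\one\in\Omega$, and let $k$ be the cardinality of $I$.

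Let $K$ be the convex hull of the permutations of $s'\one_I$, and let $Q$ be the convex hull of the points $kse_i$, $i\in I$. Then $K+t\one\subset\Omega$. The points of $Q+t\one$ have the same block sums as $x$, so they are not in $\Omega'$. A vector $v$ as in \eqref{eq:shift} has at most $k$ non-zero entries, so $h_K(v)=ks'$. A vector $w$ as in \eqref{eq:shift} has at most $k-1$ entries larger than $1$, so $g_Q(w)=ks$. Hence $s'\le s$, a contradiction.

\item In $\R^2$, the convex hull of the signed permutations of any point is a bevelled cube. So (i) applies.\qedhere
\end{enumerate}
\end{proof}

\subsection{Outline of the paper}

Section \ref{sec:emb} constructs embeddings and proves Theorems \ref{thm:char} and \ref{thm:flex}. Section \ref{sec:maps}, which is independent of it, proves Theorem \ref{thm:shift} by finite-dimensional methods.

\section{Symplectic embeddings}\label{sec:emb}

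Suppose that a toric domain touches a circumscribed ellipsoid along a small set. We slide this set along the boundary of the ellipsoid and then tilt the ellipsoid slightly, which frees the domain from its boundary. The sliding is McDuff's method of probes \cite{mcduff}.

\subsection{Sliding along a probe}

For a compact set $K\subset\Rp$, let $F_K(w)=\{x\in K\mid\ip wx=h_K(w)\}$.

\begin{lemma}\label{lem:probe}
Let $K\subset\Rp$ be compact, let $w\in\Rp$, and let $d\in\Z^n$ satisfy $d_n=1$ and $\ip wd=0$. Suppose that
\[F_K(w)=\{y+\tau d\mid\tau_0\le\tau\le\tau_1\},\qquad y\in\Rp,\quad y_n=0,\quad0\le\tau_0\le\tau_1,\]
and that
\begin{equation}\label{eq:room}
y_i+\tau d_i>0\quad\text{for all }\tau\in[0,\tau_0+\tau_1]\text{ and all }i<n\text{ with }d_i\ne0.
\end{equation}
Let $U$ be a neighborhood of $\{y+\tau d\mid0\le\tau\le\tau_0+\tau_1\}$, and let $\nu\in\R^n$ satisfy $\ip\nu d<0$. Then there is a symplectomorphism $\psi$ of $\C^n$, supported in $\mu^{-1}(U)$, such that for all small $\eta>0$
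\begin{equation}\label{eq:gain}
\max_{z\in X_K}\ip{w+\eta\nu}{\mu(\psi(z))}<h_K(w+\eta\nu).
\end{equation}
\end{lemma}

\begin{proof}
Let $J=\{i<n\mid d_i\ne0\}$. On the set where $z_i\ne0$ for all $i\in J$, define
\[\theta_i=\frac{\arg z_i}{2\pi}\quad(i\in J),\qquad\xi=\mu-\mu_nd,\qquad\zeta=z_n\exp\Big(2\pi\ii\sum_{i\in J}d_i\theta_i\Big).\]
The pairs $(\xi_i,\theta_i)$ for $i\in J$, the $z_i$ for $i<n$ not in $J$, and $\zeta$ are Darboux coordinates. They range over the set where $\xi_i+d_i\pi|\zeta|^2>0$ for $i\in J$, and $\mu=\xi+\pi|\zeta|^2d$. By \eqref{eq:room}, for small $\delta>0$ the set
\[\{\|\xi-y\|_2\le\delta,\ \pi|\zeta|^2\le\tau_0+\tau_1+\delta\}\]
is a compact subset of this chart and of $\mu^{-1}(U)$.

Choose a time-dependent Hamiltonian $f_s(\zeta)$, supported in $\{\pi|\zeta|^2<\tau_0+\tau_1+\delta\}$, whose time-one map moves the disk $\{\pi|\zeta|^2\le\tau_1\}$ off the disk $\{\pi|\zeta|^2\le\tau_0\}$. This is possible because the complement of the second disk has area $\tau_1+\delta$. Let $\beta$ be a cut-off function supported in the $\delta$-ball about $y$, with $\beta(y)=1$. Let $\psi$ be the time-one map of $\beta(\xi)f_s(\zeta)$. It preserves $\xi$, and on $\{\xi=y\}$ it moves $\zeta$ by the flow of $f_s$.

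Put $p=y+\tau_0d\in K$. Since $\psi$ changes $\mu$ only by multiples of $d$, the function $\ip w{\mu\circ\psi-p}$ is non-positive on $X_K$ and vanishes there exactly on $\mu^{-1}(F_K(w))$. On the latter set $\mu\circ\psi-p$ is a positive multiple of $d$, so $\ip\nu{\mu\circ\psi-p}<0$. By compactness, $\ip{w+\eta\nu}{\mu\circ\psi-p}<0$ on $X_K$ for all small $\eta>0$. This implies \eqref{eq:gain}.
\end{proof}

\begin{rmk}\label{rmk:diamond}
Suppose in Lemma \ref{lem:probe} that $K$ is the closure of $|A|$ for a balanced region $A$, and that all $w_i>0$. Take $\nu=-e_n$, put $w'=w+\eta\nu$, and let $c$ lie strictly between the two sides of \eqref{eq:gain}. The diamond $A'=\{\sum w_i'|x_i|<c\}$ does not contain $A$, but $\psi(X_{|A|})\subset X_{|A'|}$. So $(A,A')$ is not rigid.
\end{rmk}

\begin{rmk}\label{rmk:generic}
Let $K$ be compact and convex, and let $d\ne0$. For almost every $w\in d^\perp$, the convex function $h_K|_{d^\perp}$ is differentiable at $w$. Every point of $F_K(w)$ then projects orthogonally to the gradient. So $F_K(w)$ is a segment parallel to $d$, possibly a point.
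\end{rmk}

\subsection{Bevelled cubes, diamonds and round regions}

In both proofs below, $K$ is the closure of $|A|$. Let $W=\{w\in\R^n\mid w_1>\dots>w_n>0\}$. If $A$ is symmetric and $w\in W$, then every $x\in F_K(w)$ satisfies $x_1\ge\dots\ge x_n$, since otherwise a transposition would increase $\ip wx$.

\begin{proof}[Proof of Theorem \ref{thm:char}]
Assume (a), and let $x\in|A^t|$. Then $x+t\one\in D_{s,t'}\subset A$ for some $s,t'$, so $x\in(D_{s,t'})^t\subset A^t$. The set $(D_{s,t'})^t$ equals $D_{s,t'-t}$ if $t\le t'$, and $D_{s-n(t-t'),0}$ otherwise. Thus $A^t$ is a union of bevelled cubes, and Theorem \ref{thm:main} gives (b). Clearly (b) implies (c).

Assume (c). If $A$ lies in a diamond, then (c) with $t=0$ shows that it lies in every permutation of that diamond. Hence $h_K$ is permutation invariant on $\Rp$, and $A$ is symmetric.

Let $C$ be the union of the bevelled cubes contained in $\overline A$. It is compact and invariant under signed permutations. It is also convex, because a Minkowski convex combination of bevelled cubes is a bevelled cube. If $C=\overline A$, then $A=\bigcup_{0<r<1}rC$ and (a) holds. Suppose instead that $C\ne\overline A$. Then the open set
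\[O=\{w\in W\mid h_{|C|}(w)<h_K(w)\}\]
is non-empty. For $w\in O$, no point of $F_K(w)$ has the form $(s+t,t,\dots,t)$ with $s,t\ge0$, since such a point of $K$ lies in $C$. Therefore $n\ge3$ and
\begin{equation}\label{eq:gap}
x_1\ge x_2>x_n\qquad\text{for all }w\in O\text{ and }x\in F_K(w).
\end{equation}

Pick $w\in O$ with $w_1/w_2$ irrational. Since $\Z w_1+\Z w_2$ is dense in $\R$, a small change of $w_n$ makes $w$ orthogonal to an integer vector $d=(d_1,d_2,0,\dots,0,1)$. By Remark \ref{rmk:generic}, after moving $w$ within $O\cap d^\perp$ we may assume that $F_K(w)$ is a segment parallel to $d$. Let $t$ be the minimum of $x_n$ on it, and put $K'=\{x\in\Rp\mid x+t\one\in K\}$.

Averaging a point of $F_K(w)$ over all permutations gives $t'\one\in K$ with $t'>t$. So $t\one\in A$ and $A^t\ne\emptyset$. By convexity, $rx+t\one\in A$ for $x\in K'$ and $0\le r<1$, so $K'$ is the closure of $|A^t|$. Moreover,
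\[F_{K'}(w)=F_K(w)-t\one=\{y+\tau d\mid0\le\tau\le\tau_1\}\]
for some $\tau_1\ge 0$ and some $y\in\Rp$ with $y_n=0$. By \eqref{eq:gap}, the first two coordinates are positive on this segment. This is \eqref{eq:room} with $\tau_0=0$. Remark \ref{rmk:diamond}, applied to $A^t$, now contradicts (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
(a) For $r\in[0,1]$, the function $x_1+rx_2$ has a unique maximum point on $\overline A$, which depends continuously on $r$. By uniqueness and symmetry, this point is $p=(p_1,p_2,0,\dots,0)$ with $p_1>0$. We have $p_2=0$ for $r=0$ and $p_2=p_1$ for $r=1$. Hence $p_1>p_2>0$ for some rational $r=m_2/m_1$, with integers $m_1>m_2>0$. Lemma \ref{lem:probe} applies with
\[w=(m_1,m_2,0,\dots,0),\quad d=(-m_2,m_1,0,\dots,0,1),\quad y=p,\quad\tau_0=\tau_1=0,\quad\nu=e_1.\]

For each ordered pair $i\ne j$, fix a permutation matrix sending $e_1,e_2$ to $e_i,e_j$. Let $\Sigma$ be the set of these matrices. The points $\sigma p$, $\sigma\in\Sigma$, are distinct, so $\ip{\sigma w}{\sigma'p}<h_K(w)$ for $\sigma\ne\sigma'$. Choose $\delta>0$ and a bounded neighborhood $U$ of $p$ such that the sets $\sigma U$ are disjoint and $\ip{\sigma w}{\cdot}\le h_K(w)-\delta$ on $\sigma'U$ for $\sigma\ne\sigma'$.

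Let $\psi$ be given by Lemma \ref{lem:probe}, and let $\Psi$ be the composition of the disjointly supported maps $\sigma\psi\sigma^{-1}$. For $z\in X_K$ and $\sigma\in\Sigma$, either $\Psi(z)=\sigma\psi\sigma^{-1}(z)$, or $\mu(\Psi(z))\in\sigma'U$ for some $\sigma'\ne\sigma$. Hence, for $w'=w+\eta e_1$ with $\eta>0$ small, there is $c<h_K(w')$ such that $\ip{\sigma w'}{\mu\circ\Psi}<c$ on $X_K$ for all $\sigma\in\Sigma$. The convex symmetric region
\[A'=\{x\mid(m_1+\eta)|x_i|+m_2|x_j|<c\text{ for all }i\ne j\}\]
does not contain $A$, and $\Psi(X_{|A|})\subset X_{|A'|}$.

(b) Let $d=(-1,1,0,\dots,0,1)$. The set $W\cap d^\perp$ is non-empty and open in $d^\perp$. By Remark \ref{rmk:generic}, it contains a vector $w$ with $F_K(w)=\{y+\tau d\mid\tau_0\le\tau\le\tau_1\}$ and $y_n=0$.

Every $x\in F_K(w)$ satisfies $x_2>x_n$. In the $C^1$ case, equality would give a second supporting hyperplane at $x$, by exchanging $w_2$ and $w_n$. In the other case, $F_K(w)$ is the single vertex $p$ with $p_1\ge\dots\ge p_n\ge0$, and $p_2>p_n$ because $\overline A$ is not a bevelled cube.

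It follows that $y_2=x_2-x_n>0$. At the endpoint $\tau=\tau_1$, the inequality $x_1>x_n$ gives $y_1-\tau_1>\tau_1\ge\tau_0$. So $y\in\Rp$, condition \eqref{eq:room} holds, and Remark \ref{rmk:diamond} applies.
\end{proof}

\begin{rmk}
Two blocks cannot be replaced by three in Theorem \ref{thm:main}(ii). Suppose that the indices $1,2,n$ lie in three different blocks $I,I',I''$. Let $\overline A$ be the convex hull of the signed permutations of $y=\one_{I\cup I'}$. Lemma \ref{lem:probe} applies with $w=2\one_I+\one_{I'}$, $d=(-1,2,0,\dots,0,1)$, $\tau_0=\tau_1=0$ and $\nu=\one_I$. Inequality \eqref{eq:gain} survives adding a small positive multiple of $\one$ to $w+\eta\nu$. This gives a diamond $A'$, with weights constant on each block, such that $(A,A')$ is not rigid.
\end{rmk}

\section{From embeddings to equivariant maps}\label{sec:maps}

It remains to prove Theorem \ref{thm:shift}. The argument has three steps.
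\begin{enumerate}[label=(\roman*),leftmargin=*]
\item We compare action functionals on a space of trigonometric polynomials (see Lemma \ref{lem:deform}).
\item We turn an embedding into two $S^1$-equivariant self-maps of a sphere, with an inequality between the highest frequencies of one and the lowest frequencies of the other (see Proposition \ref{prop:maps}).
\item We prove a Borsuk--Ulam theorem for such pairs of maps (see Proposition \ref{prop:bu}). It compares the two sums of frequencies, which makes the terms containing $t$ cancel up to a bounded error. A large prime makes this error negligible.
\end{enumerate}
The variational setting is that of Ekeland and Hofer \cite{eh1,eh2}. Symmetries of large prime order were used for contact non-squeezing by Chiu \cite{chiu} and Fraser \cite{fraser}. Damping Fourier coefficients to reach unions of representation spheres, and using the divisibility of their Euler classes, both appear in \cite{deutsch}. The new ingredient is the induction in Proposition \ref{prop:bu}, which uses a whole filtration at once.

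\subsection{A family of action functionals}

Write the components of a loop $\gamma:\R/\Z\to\C^n$ as $\gamma_i(\theta)=\sum_j\gamma_{ij}e^{2\pi\ii j\theta}$. Let $E_N$ be the space of loops with $\gamma_{ij}=0$ for $|j|>N$, with the real $L^2$ inner product. The group $S^1=\R/\Z$ acts by shifting $\theta$, with weight $j$ on $\gamma_{ij}$. Equivariant maps are understood to be continuous. The action and the mean moment are the invariant functions
\[\cA(\gamma)=\pi\sum_{i,j}j|\gamma_{ij}|^2,\qquad\bar\mu(\gamma)=\int_0^1\mu(\gamma(\theta))\,d\theta=\Big(\pi\sum_j|\gamma_{ij}|^2\Big)_{i=1}^n.\]

Fix $\lambda\in\R\smallsetminus\Z$. Given smooth compactly supported functions $(s,z)\mapsto F_s(z)$ on $[0,1]\times\C^n$ and $(s,x)\mapsto f_s(x)$ on $[0,1]\times\Rp$, set
\begin{equation}\label{eq:family}
R_s(\gamma)=\int_0^1F_s(\gamma(\theta))\,d\theta+f_s(\bar\mu(\gamma)),\qquad\Phi_s=\cA-\lambda\|\bar\mu\|_1-R_s.
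\end{equation}
The $L^2$-gradient of $R_s$ has components $(\nabla F_s(\gamma))_i+2\pi\,\partial_if_s(\bar\mu(\gamma))\gamma_i$. A {\em critical loop} of $\Phi_s$ is a $C^1$ loop with
\begin{equation}\label{eq:crit}
-\ii\dot\gamma=2\pi\lambda\gamma+\nabla R_s(\gamma).
\end{equation}

\begin{lemma}\label{lem:deform}
Suppose that $\partial_sR_s(\gamma)=0$ whenever $\gamma$ is a critical loop of $\Phi_s$. Then, for every $\epsilon>0$ and all large $N$, there is an equivariant map $\Theta:E_N\to E_N$ with $\Phi_1\circ\Theta\ge\Phi_0-\epsilon$.
\end{lemma}

\begin{proof}
Since the supports are compact, there is a constant $C$ bounding $|\partial_sR_s(\gamma)|$ and $\|\nabla R_s(\gamma)\|_{L^2}$ for all $s$ and $\gamma$. The gradient $\nabla_N\Phi_s$ of $\Phi_s|_{E_N}$ has coefficients
\begin{equation}\label{eq:grad}
2\pi(j-\lambda)\gamma_{ij}-(\nabla R_s(\gamma))_{ij},\qquad|j|\le N.
\end{equation}
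As $\lambda\notin\Z$, the ratio $|j-\lambda|/(1+|j|)$ is bounded away from $0$. So the zeros of $\nabla_N\Phi_s$ are bounded in the Sobolev space $H^1$, uniformly in $s$ and $N$.

We claim that, for large $N$, we have $\partial_sR_s<\epsilon$ at all these zeros. Otherwise there is a sequence of zeros with $N\to\infty$ and $\partial_sR_s\ge\epsilon$. Along a subsequence, the parameters $s$ converge and the loops converge uniformly. For the limit, \eqref{eq:grad} vanishes for every $j\in\Z$. Thus the limit solves \eqref{eq:crit} weakly, and hence is a critical loop. It satisfies $\partial_sR_s\ge\epsilon$, contrary to the hypothesis.

Fix such an $N$. By \eqref{eq:grad}, $\|\nabla_N\Phi_s(\gamma)\|\to\infty$ as $\gamma\to\infty$, uniformly in $s$. So there is $\delta>0$ with $\|\nabla_N\Phi_s\|\ge\delta$ on the closed set $\{\partial_sR_s\ge\epsilon\}\subset[0,1]\times E_N$. The time-dependent vector field $C\delta^{-2}\nabla_N\Phi_s$ is smooth, equivariant and of linear growth. Let $\Theta$ be its time-one map. Along its trajectories,
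\[\frac d{ds}\Phi_s=-\partial_sR_s+C\delta^{-2}\|\nabla_N\Phi_s\|^2\ge-\epsilon.\qedhere\]
\end{proof}

\begin{example}\label{ex:families}
Let $H:\C^n\to\R$ and $G:\Rp\to\R$ be smooth, and equal to $\lambda\pi|z|^2$ and $\lambda\|x\|_1$ respectively outside compact sets. Put
\[\Phi^H(\gamma)=\cA(\gamma)-\int_0^1H(\gamma(\theta))\,d\theta,\qquad\bar\Phi^G(\gamma)=\cA(\gamma)-G(\bar\mu(\gamma)).\]
The following families have the form \eqref{eq:family} and satisfy the hypothesis of Lemma \ref{lem:deform}.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The family $\Phi^{H_s}$, where $H_s=H\circ\phi_s^{-1}$ and $\phi_s$ is generated by a compactly supported Hamiltonian $P_s$. Indeed, $\partial_sH_s=\pm\{H_s,P_s\}$, and a critical loop is a periodic orbit of $H_s$. Along it, $\partial_sH_s(\gamma)=\pm\frac d{d\theta}P_s(\gamma)$, which has integral zero.
\item The linear interpolation between $\bar\Phi^G$ and $\Phi^{G\circ\mu}$, in either direction. Here \eqref{eq:crit} has the form $\dot\gamma_i=\ii\,r_i(\theta)\gamma_i$ with $r_i$ real. So $\mu(\gamma(\theta))$ is constant along a critical loop, and $\int_0^1G(\mu(\gamma))\,d\theta=G(\bar\mu(\gamma))$.
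\end{enumerate}
\end{example}

\subsection{Constructing the maps}

Let $V_N\subset E_N$ be the subspace where $\gamma_{ij}=0$ for $j\le0$, and let $S_N$ be its unit sphere. For $\gamma\in S_N$, define vectors $\deg\gamma$ and $\ord\gamma$ by
\[(\deg\gamma)_i=\max\{j\mid\gamma_{ij}\ne0\},\qquad(\ord\gamma)_i=\min\{j\mid\gamma_{ij}\ne0\}.\]
If $\gamma_i=0$, these entries are $0$ and $\infty$ respectively.

We use the extension after restriction principle (cf. \cite{eh1} and \cite[Appendix A]{schlenk}). It states that a symplectic embedding of a bounded star-shaped open subset of $\C^n$ into $\C^n$ agrees, on any given compact subset, with the time-one map of a compactly supported Hamiltonian isotopy of $\C^n$.

\begin{prop}\label{prop:maps}
Let $\Omega,\Omega'$ be monotone, with $X_\Omega\hookrightarrow X_{\Omega'}$. Let $K,Q\subset\R^n_{>0}$ be non-empty compact convex sets with $K\subset\Omega$ and $Q\cap\Omega'=\emptyset$, and let $\Lambda>0$. For all large $N$, there are equivariant maps $a,b:S_N\to S_N$ such that
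\begin{equation}\label{eq:maps}
g_Q(\ord b(\gamma))\ge\min\{h_K(\deg a(\gamma)),\Lambda\}-2
\end{equation}
whenever all entries of $\ord b(\gamma)$ are finite.
\end{prop}

\begin{proof}
For $x\in\Rp$, put $\rho(x)=\max\{\ip vx\mid v\in\Rp,\ h_K(v)\le1\}$. This function is continuous, homogeneous of degree one, and positive away from $0$. If $\rho(x)\le1$, then $x\in K-\Rp$ by the separation theorem, and so $x\in\Omega$. Thus $\{\rho\le1\}$ is a compact subset of $\Omega$. Fix $\epsilon\in(0,1)$ with $\|x\|_1>\epsilon$ whenever $\rho(x)=1$. Fix also $\lambda\notin\Z$ with $\lambda g_Q(\one)\ge\Lambda$.

\smallskip\noindent{\em Step 1: the Hamiltonians.}
Choose a smooth function $\chi:\Rp\to[0,1]$ that vanishes on $\{\rho\le1\}$ and equals $1$ outside a compact set $T\subset\Omega$. Since $X_\Omega$ is star-shaped, there is a compactly supported Hamiltonian isotopy $\phi_s$ with $\phi_1(X_T)\subset X_{\Omega'}$. Choose a smooth function $\chi':\Rp\to[0,1]$ that vanishes on $\mu(\phi_1(X_T))$ and equals $1$ outside $\Omega'$.

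Let the isotopy be supported in $\{\pi|z|^2\le r_1\}$. Take a smooth function $\kappa$ on $[0,\infty)$ that is constant on $[0,r_1]$ and satisfies $\kappa(r)\ge r$, with equality for large $r$. Set
\[G(x)=\lambda\chi(x)\kappa(\|x\|_1),\qquad G'(x)=\lambda\chi'(x)\kappa(\|x\|_1).\]
The function $\kappa(\pi|z|^2)$ is $\phi_1$-invariant, and $\chi'\circ\mu$ vanishes wherever $\chi\circ\mu\circ\phi_1^{-1}<1$. Hence $G\circ\mu\circ\phi_1^{-1}\ge G'\circ\mu$. Consider the chain
\[\bar\Phi^G\rightsquigarrow\Phi^{G\circ\mu}\rightsquigarrow\Phi^{G\circ\mu\circ\phi_1^{-1}}\le\Phi^{G'\circ\mu}\rightsquigarrow\bar\Phi^{G'},\]
in which each arrow is a family from Example \ref{ex:families}. Apply Lemma \ref{lem:deform} to each arrow with $\epsilon/3$. For all large $N$, we obtain an equivariant map $\Theta:E_N\to E_N$ with $\bar\Phi^{G'}\circ\Theta\ge\bar\Phi^G-\epsilon$.

Radial projection identifies $S_N$ equivariantly with $\tilde S=\{\gamma\in V_N\mid\rho(\bar\mu(\gamma))=1\}$, so it suffices to define $a$ and $b$ on $\tilde S$. There we have $G(\bar\mu(\gamma))=0$ and $\cA(\gamma)\ge\|\bar\mu(\gamma)\|_1>\epsilon$. Writing $\gamma'=\Theta(\gamma)$, we get
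\begin{equation}\label{eq:theta}
\cA(\gamma')-G'(\bar\mu(\gamma'))\ge\cA(\gamma)-\epsilon>0\qquad\text{for }\gamma\in\tilde S.
\end{equation}

\smallskip\noindent{\em Step 2: frequency thresholds.}
We claim that for each $\gamma\in\tilde S$ there are $v,w\in\Rp$ with
\begin{align}
\ip v{\bar\mu(\gamma)}&>\cA(\gamma),&h_K(v)&<\cA(\gamma)+1,\label{eq:v}\\
\ip w{\bar\mu(\gamma')}&<\cA(\gamma'),&g_Q(w)&>\min\{\cA(\gamma),\Lambda\}-1.\label{eq:w}
\end{align}
For $v$, multiply a maximizer in the definition of $\rho(\bar\mu(\gamma))=1$ by $\cA(\gamma)+\frac12$.

For $w$, put $x=\bar\mu(\gamma')$. If $x\notin\Omega'$, then $G'(x)\ge\lambda\|x\|_1$, and $w=\lambda\one$ works by \eqref{eq:theta}. If $x\in\Omega'$, then $x\notin Q+\Rp$ because $\Omega'$ is monotone. Separation gives $w\in\Rp$ with $0\le\ip wx<g_Q(w)$. Rescale it so that $g_Q(w)=\cA(\gamma)-\epsilon$. By \eqref{eq:theta} and $G'\ge0$, this number is at most $\cA(\gamma')$, so \eqref{eq:w} holds.

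Conditions \eqref{eq:v} and \eqref{eq:w} are convex in $(v,w)$, and they are open and $S^1$-invariant in $\gamma$. A partition of unity on $\tilde S/S^1$ therefore yields continuous invariant solutions $v(\gamma)$ and $w(\gamma)$.

\smallskip\noindent{\em Step 3: damping.}
Define loops $\tilde a(\gamma),\tilde b(\gamma)\in V_N$ by
\[\tilde a(\gamma)_{ij}=(v_i(\gamma)-j)_+\,\gamma_{ij},\qquad\tilde b(\gamma)_{ij}=(j-w_i(\gamma))_+\,\gamma'_{ij}.\]
The first inequalities in \eqref{eq:v} and \eqref{eq:w} say that $\sum(v_i-j)|\gamma_{ij}|^2>0$ and $\sum(j-w_i)|\gamma'_{ij}|^2>0$. So both loops are non-zero. Let $a(\gamma),b(\gamma)\in S_N$ be their normalizations. These maps are equivariant, with $\deg a(\gamma)\le v(\gamma)$ and $\ord b(\gamma)\ge w(\gamma)$. The second inequalities in \eqref{eq:v} and \eqref{eq:w} now give \eqref{eq:maps}.
\end{proof}

\subsection{A Borsuk--Ulam theorem}

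Let $H^*_{S^1}$ denote Borel equivariant cohomology with integer coefficients, so that $H^*_{S^1}(\mathrm{pt})=\Z[u]$ with $u$ of degree $2$. Let $\C_j$ be the representation of weight $j$. We need two standard facts.

Firstly, a representation $V=\C_{j_1}\oplus\dots\oplus\C_{j_r}$ with positive weights has Euler class $j_1\cdots j_ru^r$. By the Gysin sequence, its unit sphere satisfies
\begin{equation}\label{eq:euler}
H^*_{S^1}(S(V))=\Z[u]/(j_1\cdots j_ru^r).
\end{equation}

Secondly, an equivariant map $b:S(V)\to S(V)$ has transfers. For every invariant open set $O\subset S(V)$ there is a degree-preserving $\Z[u]$-linear map
\[b_!:H^*_{S^1}(b^{-1}(O))\to H^*_{S^1}(O),\qquad b_!1=1,\]
and these maps commute with restriction to smaller invariant open sets. To see this, note that the cone on $b$ multiplies the equivariant Thom class of $V$ by the mapping degree of $b$. Restricting to the origin gives the non-zero Euler class, so this degree is $1$. In any given range of degrees, $H^*_{S^1}(O)$ is the cohomology of the oriented manifold $O\times_{S^1}S^{2p+1}$ for $p$ large. Define $b_!$ on these manifolds by Poincar\'e duality and proper push-forward in Borel--Moore homology. Linearity is the projection formula. The identity $b_!1=1$ holds for $O=S(V)$ because the degree is $1$, and for general $O$ by restriction.

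\begin{prop}\label{prop:bu}
Let $k\ge1$, let $\ell>k$ be a prime, and let $N\ge k\ell$. For any equivariant maps $a,b:S_N\to S_N$, there is $\gamma\in S_N$ such that $v=\deg a(\gamma)$ and $w=\ord b(\gamma)$ satisfy
\begin{equation}\label{eq:bu}
\sum_i\Big\lfloor\frac{v_i}\ell\Big\rfloor\ge k,\qquad\sum_i\Big\lceil\frac{w_i}\ell\Big\rceil\le k+n-1,\qquad\|w\|_1\le\|v\|_1+n.
\end{equation}
\end{prop}

\begin{proof}
Consider the invariant sets
\[Z=\Big\{\gamma\in S_N\ \Big|\ \sum_i\Big\lfloor\frac{(\deg\gamma)_i}\ell\Big\rfloor<k\Big\},\qquad M=\Big\{\gamma\in S_N\ \Big|\ \sum_i\Big\lceil\frac{(\ord\gamma)_i}\ell\Big\rceil\le k+n-1\Big\}.\]
The first is a finite union of coordinate subspheres, and the second is open.

\smallskip\noindent{\em Step 1: there is an integer $m$ such that, for all large $r$, the class $mu^r$ vanishes on $Z$ but not on $M$.}
For $\gamma\in Z$, at most $k-1$ of the coefficients $\gamma_{i,\ell j}$ are non-zero, and these have $j<k$. Choose vectors $y_{ij}\in\C^{k-1}$, for $1\le i\le n$ and $1\le j<k$, any $k-1$ of which are linearly independent. The map
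\[\gamma\mapsto\Big((\gamma_{ij})_{\ell\nmid j},\ \sum_{i}\sum_{j<k}(\gamma_{i,\ell j})^{k!/j}\,y_{ij}\Big)\]
has no zero on $Z$. (For $k=1$ the second component is absent.) It is equivariant if $\C^{k-1}$ is given the weight $\ell\cdot k!$. Let $m$ be the product of all the weights of its target. By \eqref{eq:euler}, $mu^r$ vanishes on $Z$ for large $r$. Since $\ell>k$ is prime, $\ell^k$ does not divide $m$.

Next choose linear forms $L_{ij}$ on $\C^k$, for $1\le i\le n$ and $1\le j\le k$, any $k$ of which are linearly independent. Send $z\in S(\C_\ell^k)$ to the normalization of the loop with $\gamma_{i,\ell j}=L_{ij}(z)^j$ and all other coefficients zero. At most $k-1$ of the numbers $L_{ij}(z)$ vanish. So every component of this loop is non-zero, and $\sum_i((\ord\gamma)_i/\ell-1)\le k-1$. We obtain an equivariant map $S(\C_\ell^k)\to M$. Since $mu^r\ne0$ in $\Z[u]/(\ell^ku^k)$, this class does not vanish on $M$.

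\smallskip\noindent{\em Step 2: two filtrations.}
For integers $r\ge0$, put
\[Y_r=Z\cup\{\gamma\in S_N\mid\|\deg\gamma\|_1\le r\},\qquad M_r=\{\gamma\in M\mid\|\ord\gamma\|_1\le r+n+1\}.\]
We have $Y_0=Z$, and $Y_r$ is the union of $Z$ with coordinate subspheres of dimension less than $2r$. Hence the ordinary cohomology group $H^{2r+2}(Y_r,Z)$ is zero. By the Gysin sequence,
\begin{equation}\label{eq:onto}
u:H^{2r}_{S^1}(Y_r,Z)\to H^{2r+2}_{S^1}(Y_r,Z)\quad\text{is surjective.}
\end{equation}

The sets $M_r$ are open, and $M_r=M$ for large $r$. The difference $M_{r+1}\smallsetminus M_r$ is a finite disjoint union of sets $\{\ord\gamma=w\}$ with $\|w\|_1=r+n+2$. Each of these is the intersection of $M_{r+1}$ with the subsphere $\{\gamma_{ij}=0\text{ for }j<w_i\}$, which has codimension $2r+4$. By the Thom isomorphism, $H^*_{S^1}(M_{r+1},M_r)$ vanishes in degrees below $2r+4$. Therefore
\begin{equation}\label{eq:into}
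H^{2r+2}_{S^1}(M_{r+1})\to H^{2r+2}_{S^1}(M_r)\quad\text{is injective.}
\end{equation}

\smallskip\noindent{\em Step 3: the induction.}
Suppose that no $\gamma$ satisfies \eqref{eq:bu}. If $b(\gamma)\in M_r$ and $a(\gamma)\notin Z$, then the third inequality in \eqref{eq:bu} fails, so $\|\deg a(\gamma)\|_1\le r$. Thus
\[a\big(b^{-1}(M_r)\big)\subset Y_r\qquad\text{for all }r\ge0.\]

Fix $r_0$ so large that $M_{r_0}=M$ and Step 1 applies to $mu^{r_0}$. Then $mu^{r_0}$ lifts to a class $\alpha_{r_0}\in H^{2r_0}_{S^1}(Y_{r_0},Z)$. Using \eqref{eq:onto}, choose successively $\alpha_r\in H^{2r}_{S^1}(Y_r,Z)$, for $r=r_0-1,\dots,0$, with
\[u\,\alpha_r=\alpha_{r+1}|_{(Y_r,Z)}.\]
Let $\bar\alpha_r$ be the image of $\alpha_r$ in $H^{2r}_{S^1}(Y_r)$, and set
\[\beta_r=b_!\,a^*\bar\alpha_r\in H^{2r}_{S^1}(M_r).\]
Then $\beta_{r+1}|_{M_r}=u\beta_r$, and $\beta_0=0$ because $Y_0=Z$. By \eqref{eq:into} and induction, $\beta_r=0$ for all $r\le r_0$. However, $\beta_{r_0}=b_!(mu^{r_0})=mu^{r_0}$, which is non-zero on $M$ by Step 1. This is a contradiction.
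\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
The hypotheses persist when $t$ is slightly increased, because $\Omega$ is open and $\Omega'$ is monotone. So we may assume that $t>0$. Then $K_t=K+t\one$ and $Q_t=Q+t\one$ lie in $\R^n_{>0}$. Denote the left and right sides of \eqref{eq:shift} by $c$ and $c'$.

Fix a prime $\ell>k$ and put $\Lambda=\ell c'+\ell t(k+n-1)+3$. Apply Proposition \ref{prop:maps} to $K_t$, $Q_t$ and $\Lambda$, with $N\ge k\ell$ large. Let $v,w$ be the vectors that Proposition \ref{prop:bu} provides for the resulting maps $a,b$.

By \eqref{eq:bu}, we have $v\ge\ell v'$ for some $v'\in\Z^n_{\ge0}$ with $\|v'\|_1=k$. Likewise $w\le\ell w'$ for some $w'\in\Z^n_{>0}$ with $\|w'\|_1=k+n-1$. Hence
\[h_{K_t}(v)\ge\ell c+t\|v\|_1,\qquad g_{Q_t}(w)\le\ell c'+t\|w\|_1\le\Lambda-3.\]
The last inequality shows that the minimum in \eqref{eq:maps} is not $\Lambda$, so $h_{K_t}(v)\le g_{Q_t}(w)+2$. Together with $\|w\|_1\le\|v\|_1+n$, this gives
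\[\ell c\le\ell c'+tn+2.\]
Since the prime $\ell$ can be arbitrarily large, $c\le c'$.
\end{proof}

\end{document}
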